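# A short variational proof of the Knudsen–Salo partial data theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudsen and Salo proved that measurements near the front face of a domain determine the magnetic field of a Hölder continuous potential, its tangential boundary values, and a bounded electric potential. We give a short, self-contained proof. Its main step is a Carleman estimate obtained by testing the weak equation against the difference between a function and its dilate. The same proof allows merely bounded magnetic potentials, $C^1$ domains, and restricted Dirichlet data.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded $C^1$ domain with outer unit normal $\nu$. Let $W\in L^\infty(\Omega;\mathbb C^n)$ and $V\in L^n(\Omega;\mathbb C)$. The operator $H_{W,V}=(-i\nabla+W)^2+V$ has the bilinear form

$$
B_{W,V}(u,v)=\int_\Omega(\nabla u+iWu)\cdot(\nabla v-iWv)+Vuv\,dx=B_{-W,V}(v,u).
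$$

All dot products are bilinear. For $u\in H^1(\Omega)$, the equation $H_{W,V}u=0$ means that $B_{W,V}(u,\cdot)$ vanishes on $H^1_0(\Omega)$. If $0$ is not a Dirichlet eigenvalue, each $h\in H^{1/2}(\partial\Omega)$ is the trace of a unique solution $u$. The Dirichlet-to-Neumann map $h\mapsto\nu\cdot(\nabla+iW)u$ is then defined by

$$
\langle N_{W,V}h,\,v|_{\partial\Omega}\rangle=B_{W,V}(u,v),\qquad v\in H^1(\Omega).
$$

Fix a point $x_0$ outside the closed convex hull of $\Omega$, and compact, possibly empty, sets

$$
\Gamma_\pm\subset\{x\in\partial\Omega:\ \pm(x-x_0)\cdot\nu(x)>0\}.
$$

**Theorem 1.** *For $j=1,2$, let $W_j\in L^\infty(\Omega;\mathbb C^n)$ and $V_j\in L^n(\Omega;\mathbb C)$, and suppose that $0$ is not a Dirichlet eigenvalue of $H_{W_j,V_j}$. Assume that*

$$
\langle N_{W_1,V_1}h_-,h_+\rangle=\langle N_{W_2,V_2}h_-,h_+\rangle \tag{1}
$$

*whenever $h_\pm\in H^{1/2}(\partial\Omega)$ vanishes near $\Gamma_\pm$. Then:*

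*(a) $W_2-W_1=\nabla p$ for a Lipschitz function $p$ that is locally constant on $\partial\Omega$. In particular $dW_1=dW_2$. If the $W_j$ are continuous on $\overline\Omega$, then $(W_1)_{\tan}=(W_2)_{\tan}$ on all of $\partial\Omega$.*

*(b) If $\partial\Omega$ is connected and $V_1-V_2\in L^\infty(\Omega)$, then $V_1=V_2$.*

This contains the whole of the Knudsen–Salo theorem [9, Theorem 1.1]. There $\Omega$ is smooth and simply connected with connected boundary, and $W_j\in C^\varepsilon(\overline\Omega;\mathbb C^n)$. The two maps are assumed to agree, for all Dirichlet data, on an open neighbourhood $\tilde F$ of the front face $\{(x-x_0)\cdot\nu\le0\}$. That is (1) with $\Gamma_-=\emptyset$ and $\Gamma_+=\partial\Omega\setminus\tilde F$.

### Previous results

For $W=0$ and bounded $V$ on smooth domains, the result is due to Kenig, Sjöstrand and Uhlmann [8], following Bukhgeim and Uhlmann [2]. Dos Santos Ferreira, Kenig, Sjöstrand and Uhlmann [4] treated $W\in C^2$ with $\Gamma_-=\emptyset$. Knudsen and Salo [9] lowered the regularity to $C^\varepsilon$. Chung [3] allowed $\Gamma_-\ne\emptyset$ for $W\in C^2$.

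With full data, Krupchyk and Uhlmann [10] reached $W\in L^\infty$. They used a Carleman estimate of Salo and Tzou [12] that is shifted to $H^{-1}$ by semiclassical calculus. Estimates of this type can replace the pseudodifferential conjugation in [9].

This approach is used for partial data on manifolds by Selim [14], for $W\in W^{1,n}\cap L^\infty$ and $V\in L^n$, and by Selim and Yan [15], for Hölder $W$ and continuous $V$. Both papers need a second Carleman estimate with boundary terms, and both assume $W_1=W_2$ on $\partial\Omega$. Selim poses the partial data problem for $W\in L^\infty$ as an open question. A recent preprint [11] announces uniqueness from an arbitrary boundary patch for smooth metrics and smooth unitary connections, which does not cover the coefficients considered here.

### What is new

The new ingredient is the identity in Lemma 2. It gives a single estimate, Proposition 3, which both constructs the special solutions and makes them vanish where there are no data. No boundary integral then has to be estimated. The recovery of the coefficients is also shortened.

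| Task | In [9] | Here |
|---|---|---|
| Construct solutions | Coulomb gauge, shifted Carleman estimate, pseudodifferential conjugation | Proposition 3 |
| Handle the unmeasured boundary | Carleman estimate with boundary terms, trace estimates | Proposition 3 again |
| Remove the factor $e^{i\Phi}$ | Morse theory, Mergelyan's theorem, Plemelj formula, holomorphic logarithms | One integration by parts |
| Invert the resulting transform | Radon transform arguments of [4] | Weierstrass approximation and the Fourier transform |
| Fix the gauge on $\partial\Omega$ | Boundary determination [1], more Morse theory | Extension by zero |

To my knowledge, Theorem 1 is itself new for bounded $W$, and it answers Selim's question for Euclidean domains. It does not include the results of [14, 15] on manifolds, or the recovery of unbounded $V_1-V_2$ in [14].

Several ideas are borrowed.

- The logarithmic weight, its convexification, the duality argument, the complex phase and the variation of $x_0$ come from [8, 4].
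- Working in $H^1$ and extending $W_2-W_1$ by zero follow [10].
- Lemma 4 is a version of the lemma of Eskin and Ralston [5].
- The test function is a finite-difference form of the Rellich–Pohozaev multiplier, in the spirit of Nirenberg's difference quotients and their one-sided version [13].
- The moment argument in Section 4 is related to uniqueness for the divergent beam transform [6].

Only textbook facts are used without proof: the Sobolev and trace theorems, basic Hilbert space theory, Weierstrass approximation, and elementary distribution theory as in [7].

### Notation

The parameter $\tau$ is real, of either sign, and $|\tau|\geq 1$ is large. Constants do not depend on $\tau$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and

$$
\|v\|_{\tau,S}^2=\int_S|v|^2+\tau^{-2}|\nabla v|^2\,dx,\qquad \|v\|_\tau=\|v\|_{\tau,\Omega}.
$$

## 2. The Carleman estimate

Assume $0\notin\overline\Omega$ and write $B=B_{W,V}$. For $\psi$ smooth near $\overline\Omega$, put

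$$
B^\psi(v,f)=B(e^{-\psi}v,e^\psi f)=P^\psi(v,f)+R^\psi(v,f),
$$

where

$$
\begin{aligned}
P^\psi(v,f)&=\int_\Omega(\nabla v-v\nabla\psi)\cdot(\nabla f+f\nabla\psi)\,dx,\\
R^\psi(v,f)&=\int_\Omega iW\cdot(v\nabla f-f\nabla v+2vf\nabla\psi)+(W\cdot W+V)vf\,dx.
\end{aligned}
$$

The Hölder and Sobolev inequalities give $\|Vv\|\le C\|V\|_{L^n}\|v\|_{H^1}$. Hence, if $|\nabla\psi|\le C|\tau|$ on $\Omega$,

$$
|R^\psi(v,f)|\le C|\tau|\,\|v\|_\tau\|f\|_\tau. \tag{2}
$$

### An identity

For $s\ge1$, take

$$
t=\log|x|,\qquad \psi=\tau t-\tfrac12st^2,\qquad k=\tau-st,
$$

so that $\nabla\psi=kx/|x|^2$. Write

$$
(u|v)=\operatorname{Re}\int_{\mathbb R^n}u\bar v\,\frac{dx}{|x|^2}.
$$

**Lemma 2.** *Let $f\in H_0^1(\Omega)$, extended by zero. For $\sigma\in\mathbb R$, put*

$$
f_\sigma(x)=e^{(n-2)\sigma/2}f(e^\sigma x),\qquad g=f-f_\sigma .
$$

*Then*

$$
2\operatorname{Re}P^\psi(\bar g,f)=\int_{\mathbb R^n}|\nabla g|^2dx+2\partial_\sigma(kg|g)-\big((k^2+s)g\,\big|\,g\big)+\big((2ks\sigma+s^2\sigma^2)f\,\big|\,f\big).
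$$

*Proof.* All integrals may be taken over $\mathbb R^n$. Let $E=x\cdot\nabla+\frac{n-2}2$. Since $f\in H^1$ has compact support, $\sigma\mapsto f_\sigma$ is $C^1$ with values in $L^2$, and $\partial_\sigma f_\sigma=Ef_\sigma$.

We have $\operatorname{div}(kx/|x|^2)=((n-2)k-s)/|x|^2$. Integration by parts therefore gives

$$
(kEu|v)+(ku|Ev)=s(u|v) \tag{3}
$$

for $u,v\in H^1$ compactly supported away from $0$. Consequently

$$
\begin{aligned}
\operatorname{Re}P^\psi(\bar g,f)
&=\operatorname{Re}\int\nabla f\cdot\nabla\bar g\,dx+(kf|Eg)-(kEf|g)-(k^2f|g)\\
&=\operatorname{Re}\int\nabla f\cdot\nabla\bar g\,dx-2(kEf|g)-\big((k^2-s)f\,\big|\,g\big).
\end{aligned}
$$

We compute twice each of these three terms. First, $\int|\nabla f_\sigma|^2=\int|\nabla f|^2$, so

$$
2\operatorname{Re}\int\nabla f\cdot\nabla\bar g\,dx=\int|\nabla g|^2dx.
$$

Second, $Ef=Eg-\partial_\sigma g$, so (3) gives

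$$
-4(kEf|g)=2\partial_\sigma(kg|g)-2s(g|g).
$$

Third, $2\operatorname{Re}f\bar g=|g|^2+|f|^2-|f_\sigma|^2$. In the integral containing $|f_\sigma|^2$, the substitution $y=e^\sigma x$ replaces $f_\sigma$ by $f$ and $k$ by $k+s\sigma$. Thus

$$
-2\big((k^2-s)f\,\big|\,g\big)=-\big((k^2-s)g\,\big|\,g\big)+\big((2ks\sigma+s^2\sigma^2)f\,\big|\,f\big).
$$

Add the three formulas. ∎

### The estimate

Fix the sign of $\tau$, and a compact set $\Gamma\subset\partial\Omega$ such that

$$
\tau\,x\cdot\nu(x)>0\quad\text{on }\Gamma. \tag{4}
$$

Let $X_\Gamma$ be the closure in $H^1(\Omega)$ of the functions that vanish near $\Gamma$. It contains $H^1_0(\Omega)$ and is preserved by multiplication by smooth functions.

Condition (4) says that dilation moves points near $\Gamma$ out of $\Omega$. Precisely, there is $c>0$ such that

$$
e^\sigma x\notin\Omega\quad\text{if}\quad \sigma\tau>0,\quad|\sigma|\le c,\quad\operatorname{dist}(x,\Gamma)\le2c|\sigma|. \tag{5}
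$$

To see this, write $\Omega=\{\mu<0\}$ with a $C^1$ defining function $\mu$. Near $\Gamma$ we have $\operatorname{sgn}(\tau)\,x\cdot\nabla\mu\ge c_0>0$. Hence, for small $c$,

$$
\mu(e^\sigma x)\ge\mu(x)+c_0|\sigma|\ge(c_0-Cc)|\sigma|>0.
$$

Define the boundary layer

$$
S=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<c/|\tau|\},
$$

which is empty if $\Gamma$ is empty.

**Proposition 3.** *Let $\rho$ be smooth near $\overline\Omega$, with $\operatorname{Re}\rho=\log|x|$. For $|\tau|$ large and all $f\in H^1_0(\Omega)$,*

$$
|\tau|\,\|f\|_\tau+\tau^2\|f\|_{\tau,S}\le C\sup\big\{|B^{\tau\rho}(v,f)|:\ v\in X_\Gamma,\ \|v\|_\tau\le1\big\}.
$$

*Proof.* Let $\kappa=e^{\tau\rho-\psi}$. Then $B^{\tau\rho}(v,f)=B^\psi(v/\kappa,\kappa f)$. Since $|\kappa|=e^{st^2/2}$ and $|\nabla\kappa|\le C_s|\tau|$, multiplication by $\kappa^{\pm1}$ changes our norms by a factor at most $C_s$. It therefore suffices to prove the estimate with $B^\psi$ in place of $B^{\tau\rho}$, for one fixed $s$. Let $M$ denote the corresponding supremum.

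Take $|\tau|$ so large that $s\le\tau^2$ and $\frac12\le k/\tau\le\frac32$ on $\bigcup_{|\sigma|\le1}e^\sigma\overline\Omega$. The constants below are then independent of $s$. By (2),

$$
|P^\psi(v,f)|\le K\|v\|_\tau\quad(v\in X_\Gamma),\qquad K:=M+C|\tau|\,\|f\|_\tau. \tag{6}
$$

Apply Lemma 2 with $\sigma=\lambda/\tau$, where $0\le\lambda\le1$. For $\lambda>0$, the function $f_\sigma$ vanishes near $\Gamma$ by (5). Hence $\bar g|_\Omega\in X_\Gamma$, and we may use it in (6).

Put $G(\lambda)=(\tau kg|g)$, so that $G\ge0$ and $G(0)=0$. Our bounds on $k$ and $s$ give

$$
k^2+s+\tau^2\le6\tau k,\qquad 2ks\sigma\ge s\lambda.
$$

Lemma 2 and (6) now yield

$$
\int_{\mathbb R^n}|\nabla g|^2dx+\tau^2(g|g)+s\lambda(f|f)+2G'-6G\le2K\|g\|_\tau .
$$

The first two terms together are at least $2c_1\tau^2\|g\|_\tau^2$, for some $c_1>0$. The right side is at most $c_1\tau^2\|g\|_\tau^2+K^2/(c_1\tau^2)$. Multiply by $e^{-3\lambda}$ and integrate over $[0,1]$. The terms containing $G$ contribute $2e^{-3}G(1)\ge0$, so

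$$
\tau^2\int_0^1\|g\|_\tau^2\,d\lambda+s\|f\|^2\le\frac{CK^2}{\tau^2}. \tag{7}
$$

Next take $v=\bar f$ in (6). Since $\operatorname{Re}P^\psi(\bar f,f)=\|\nabla f\|^2-\|f\nabla\psi\|^2$, we get

$$
\tau^2\|f\|_\tau^2\le C\tau^2\|f\|^2+K\|f\|_\tau .
$$

By Young's inequality, (7) and $s\le\tau^2$,

$$
\tau^2\|f\|_\tau^2\le C\tau^2\|f\|^2+\frac{K^2}{\tau^2}\le\frac{CK^2}{s}.
$$

Thus $K\le M+Cs^{-1/2}K$. Fix $s$ so large that this gives $K\le2M$. Then $|\tau|\|f\|_\tau\le CM$.

Finally, (5) shows that $g=f$ on $S$ when $\lambda\ge\frac12$. Hence (7) gives $\tau^2\|f\|_{\tau,S}\le CM$. ∎

## 3. Special solutions

Assume now that $\overline\Omega\subset\{x_n>0\}$. Write $x=(x_1,r\theta)$, with $r>0$ and $\theta=(\theta_2,\dots,\theta_n)\in\mathbb S^{n-2}$. Put

$$
z=x_1+ir,\qquad \zeta=\nabla z=(1,i\theta),\qquad\rho=\log z .
$$

Then $\operatorname{Re}\rho=\log|x|$, and

$$
\zeta\cdot\zeta=0,\qquad \zeta\cdot\nabla=2\partial_{\bar z},\qquad\operatorname{div}\zeta=\frac{i(n-2)}r,\qquad r^{2-n}dx=dx_1\,dr\,d\theta .
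$$

Below, $b$ denotes any smooth function on the hemisphere $\{\theta_n>0\}$.

For $W\in L^\infty(\Omega;\mathbb C^n)$, extend $\zeta\cdot W$ by zero to all $(z,\theta)\in\mathbb C\times\mathbb S^{n-2}$. Define

$$
\Phi_W=\frac1{2\pi z}*(\zeta\cdot W),
$$

with convolution in $z$ only. The kernel is locally integrable, and $r$ is bounded above and below on $\Omega$. Hence the linear map $W\mapsto\Phi_W|_\Omega$ is bounded in both the $L^\infty$ and the $L^2$ norm.

If $U\in C_c^\infty(\Omega;\mathbb C^n)$, then $\Phi_U$ is smooth, $2\partial_{\bar z}\Phi_U=\zeta\cdot U$, and $\Phi_U=O(|z|^{-1})$ at infinity. By cutting off and mollifying $W$, we obtain such fields $U_m$ with

$$
\|U_m\|_{L^\infty}\le\|W\|_{L^\infty},\qquad U_m\to W\ \text{ and }\ e^{\pm i\Phi_{U_m}}\to e^{\pm i\Phi_W}\ \text{ in }L^2(\Omega). \tag{8}
$$

**Lemma 4.** *For $W\in L^\infty(\Omega;\mathbb C^n)$,*

$$
\int_\Omega(\zeta\cdot W)\,(e^{i\Phi_W}-1)\,b(\theta)\,r^{2-n}dx=0.
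$$

*Proof.* By (8), we may assume that $W\in C_c^\infty$. For fixed $\theta$,

$$
i(\zeta\cdot W)(e^{i\Phi_W}-1)=2\partial_{\bar z}\big(e^{i\Phi_W}-1-i\Phi_W\big).
$$

The function being differentiated is $O(|z|^{-2})$. By the divergence theorem on large discs, the integral over $\mathbb C$ vanishes. Multiply by $b(\theta)$ and integrate in $\theta$. ∎

**Proposition 5.** *Let $\Gamma$ and the sign of $\tau$ satisfy (4). Let $\gamma=b(\theta)$ or $\gamma=zb(\theta)$. For $|\tau|$ large, there is a solution $u=z^{-\tau}v\in X_\Gamma$ of $H_{W,V}u=0$ such that, as $|\tau|\to\infty$,*

$$
v\to r^{1-n/2}e^{-i\Phi_W}\gamma\quad\text{and}\quad\tau^{-1}\nabla v\to0\qquad\text{in }L^2(\Omega).
$$

*Proof.* Let $a=a_m=r^{1-n/2}e^{-i\Phi_{U_m}}\gamma$, with $U_m$ as in (8). These functions are smooth and uniformly bounded on $\overline\Omega$. Constants that depend on $m$ are written $C_m$.

For $f\in H^1_0(\Omega)$, the relation $\zeta\cdot\zeta=0$ and integration by parts give

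$$
\begin{aligned}
B^{\tau\rho}(a,f)-B(a,f)
&=\tau\int_\Omega\frac\zeta z\cdot(f\nabla a-a\nabla f+2iWaf)\,dx\\
&=2\tau\int_\Omega\frac fz\Big(\zeta\cdot\nabla a+\frac{i(n-2)}{2r}a+i(\zeta\cdot W)a\Big)dx\\
&=2i\tau\int_\Omega\frac{af}z\,\zeta\cdot(W-U_m)\,dx.
\end{aligned}
$$

The terms of $B(a,f)$ that contain $\nabla f$ are

$$
\int_\Omega(\nabla a+iU_ma)\cdot\nabla f\,dx+i\int_\Omega a\,(W-U_m)\cdot\nabla f\,dx.
$$

After integration by parts, the first is bounded by $C_m\|f\|$. So are the terms of $B(a,f)$ without $\nabla f$. Hence

$$
|B^{\tau\rho}(a,f)|\le\big(C\|W-U_m\|+C_m|\tau|^{-1}\big)\,|\tau|\,\|f\|_\tau .
$$

Choose a Lipschitz cutoff $0\le\chi\le1$ on $\Omega$ that equals $1$ near $\Gamma$, vanishes outside $S$, and satisfies $|\nabla\chi|\le C|\tau|$. Then $\|\chi a\|_\tau\le C_m|S|^{1/2}$, and the volume $|S|$ tends to $0$ as $|\tau|\to\infty$. The integral defining $P^{\tau\rho}(\chi a,f)$ is over $S$ only. Together with (2), this gives

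$$
|B^{\tau\rho}(\chi a,f)|\le C_m|S|^{1/2}\big(\tau^2\|f\|_{\tau,S}+|\tau|\,\|f\|_\tau\big).
$$

Equip $X_\Gamma$ with the norm $\|\cdot\|_\tau$. The last two bounds and Proposition 3 show that

$$
|B^{\tau\rho}((1-\chi)a,f)|\le\delta\,\|B^{\tau\rho}(\cdot,f)\|_{X_\Gamma^*},\qquad
\delta=C\|W-U_m\|+C_m\big(|\tau|^{-1}+|S|^{1/2}\big).
$$

So $B^{\tau\rho}(\cdot,f)\mapsto B^{\tau\rho}((1-\chi)a,f)$ is a well-defined linear functional of norm at most $\delta$ on a subspace of $X_\Gamma^*$. By the Hahn–Banach theorem and reflexivity, there is $w\in X_\Gamma$ with $\|w\|_\tau\le\delta$ and

$$
B^{\tau\rho}(w,f)=B^{\tau\rho}((1-\chi)a,f)\qquad\text{for all }f\in H^1_0(\Omega).
$$

Put $v=(1-\chi)a-w\in X_\Gamma$. Then $u=z^{-\tau}v$ solves $H_{W,V}u=0$.

Finally, let $m=m(\tau)\to\infty$ so slowly that $\delta$, $\|\chi a_m\|_\tau$ and $\|\nabla a_m\|/|\tau|$ all tend to $0$. The stated limits follow from (8). ∎

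## 4. Proof of Theorem 1

Put $A=W_2-W_1$. Let $\mathcal O$ be the set of unit vectors $\omega$ for which some unit vector $e\perp\omega$ satisfies $e\cdot(x-x_0)>0$ on $\overline\Omega$. This set is open in the unit sphere. It is nonempty because $x_0$ lies outside the closed convex hull of $\Omega$.

In Steps 1–3, fix $\omega\in\mathcal O$. Use orthonormal coordinates in which $x_0=0$, $e_1=\omega$ and $\overline\Omega\subset\{x_n>0\}$.

### Step 1. The integral identity

Write $B_j=B_{W_j,V_j}$. Suppose that $u_1\in X_{\Gamma_-}$ and $u_2\in X_{\Gamma_+}$ satisfy

$$
H_{W_1,V_1}u_1=0,\qquad H_{-W_2,V_2}u_2=0.
$$

Let $\tilde u$ solve $H_{W_2,V_2}\tilde u=0$ with the same trace as $u_1$. By continuity, (1) applies to the traces of $u_1$ and $u_2$. Therefore

$$
B_1(u_1,u_2)=B_2(\tilde u,u_2)=B_2(u_1,u_2).
$$

The second equality holds because $\tilde u-u_1\in H^1_0(\Omega)$ and $B_2(\cdot,u_2)$ vanishes on that space.

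Let $\tau\to+\infty$. Proposition 5, applied with $(-\tau,\Gamma_-)$ and with $(\tau,\Gamma_+)$, gives such solutions $u_1=z^\tau v_1$ and $u_2=z^{-\tau}v_2$. They satisfy, in $L^2(\Omega)$,

$$
v_1\to r^{1-n/2}e^{-i\Phi_{W_1}}\gamma,\qquad v_2\to r^{1-n/2}e^{i\Phi_{W_2}},\qquad\tau^{-1}\nabla v_j\to0.
$$

In particular, $v_1v_2\to r^{2-n}e^{i\Phi_A}\gamma$ in $L^1(\Omega)$. With $Q=W_2\cdot W_2-W_1\cdot W_1+V_2-V_1\in L^n$, the identity $B_1(u_1,u_2)=B_2(u_1,u_2)$ reads

$$
\int_\Omega iA\cdot\Big(v_1\nabla v_2-v_2\nabla v_1-2\tau\frac\zeta zv_1v_2\Big)+Qv_1v_2\,dx=0. \tag{9}
$$

### Step 2. The limit

We claim that

$$
\int_\Omega q\,b(\theta)\,r^{2-n}dx=0\qquad\text{for all }b \tag{10}
$$

in each of the following cases:

1. $q=\omega\cdot A$;
2. $q=V_2-V_1$, provided that $A=0$ and $q\in L^\infty$.

In case 2, take $\gamma=b(\theta)$ and pass to the limit in (9).

In case 1, take $\gamma=zb(\theta)$ and divide (9) by $\tau$. The terms containing $\nabla v_j$ tend to $0$. So does the last term, because $\|Qv_1\|\le C\|v_1\|_{H^1}=o(\tau)$. The limit, combined with Lemma 4, gives

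$$
0=\int_\Omega(\zeta\cdot A)\,e^{i\Phi_A}\,b(\theta)\,r^{2-n}dx=\int_\Omega(\zeta\cdot A)\,b(\theta)\,r^{2-n}dx.
$$

The same argument applies with the direction of the first coordinate axis reversed. This leaves $r$ and $\theta$ unchanged and replaces the vector $\zeta$ by $\zeta-2\omega$. Subtracting the two identities proves (10).

### Step 3. Moments

Let $q$ be as in either case, extended by zero. We show that

$$
\widehat q(\xi)=0\qquad\text{for all }\xi\perp\omega. \tag{11}
$$

Let $\beta$ be a multi-index in the variables numbered $2,\dots,n-1$. Taking $b(\theta)=\theta^\beta\theta_n^{\,2-n-|\beta|}$ in (10) gives

$$
\int q\,x^\beta x_n^{\,2-n-|\beta|}dx=0.
$$

The sets $\Gamma_\pm$ are compact and satisfy strict inequalities. The hypotheses therefore remain true if $x_0$ is moved to $-\epsilon e_n$, for small $|\epsilon|$. Hence

$$
\int q\,x^\beta(x_n+\epsilon)^{2-n-|\beta|}dx=0.
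$$

The exponent is negative, since $n\ge3$. Differentiating $l$ times at $\epsilon=0$ thus gives

$$
\int q\,x^\beta x_n^{\,2-n-|\beta|-l}dx=0\qquad(l\ge0).
$$

In other words, $x_n^{2-n}q$ annihilates every polynomial in

$$
\frac{x_2}{x_n},\ \dots,\ \frac{x_{n-1}}{x_n},\ \frac1{x_n}.
$$

If $\xi_1=0$, then $x_n^{n-2}e^{-ix\cdot\xi}$ is a continuous function of these variables. By the Weierstrass theorem, it is a uniform limit of such polynomials on $\overline\Omega$. This proves (11).

### Step 4. The magnetic potential

Extend $A$ by zero to $\mathbb R^n$. The set

$$
\Xi=\{\xi\ne0:\ \xi^\perp\cap\mathcal O\ne\emptyset\}
$$

is nonempty and open. For $\xi\in\Xi$, the set $\xi^\perp\cap\mathcal O$ is a nonempty open subset of the unit sphere of $\xi^\perp$, so it spans $\xi^\perp$.

By (11), $\omega\cdot\widehat A(\xi)=0$ for every $\omega$ in this set. Hence $\widehat A(\xi)\in\mathbb C\xi$, that is,

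$$
\xi_j\widehat A_l(\xi)-\xi_l\widehat A_j(\xi)=0\qquad(1\le j,l\le n).
$$

Since $A$ has compact support, $\widehat A$ is real analytic. These identities therefore hold for every $\xi$, and $dA=0$ in the sense of distributions **on all of $\mathbb R^n$**.

By the Poincaré lemma, $A=\nabla p$ on $\mathbb R^n$. The function $p$ is Lipschitz because $A$ is bounded, and it is locally constant outside $\overline\Omega$. Near any boundary point, the exterior of $\Omega$ is the connected region above a $C^1$ graph. By continuity, $p$ is locally constant on $\partial\Omega$.

If the $W_j$ are continuous on $\overline\Omega$, then $p\in C^1(\overline\Omega)$. Its tangential derivatives vanish, so $(W_1)_{\tan}=(W_2)_{\tan}$. This proves (a).

### Step 5. The electric potential

If $\partial\Omega$ is connected, subtract a constant so that $p=0$ on $\partial\Omega$. Multiplication by $e^{\pm ip}$ is then an automorphism of $H^1(\Omega)$ that preserves traces, and

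$$
B_{W_2,V_2}(u,v)=B_{W_1,V_2}(e^{ip}u,e^{-ip}v).
$$

It follows that $0$ is not a Dirichlet eigenvalue of $H_{W_1,V_2}$, and that $N_{W_1,V_2}=N_{W_2,V_2}$. We may therefore replace $W_2$ by $W_1$, so that $A=0$.

Now (11) applies to $q=V_2-V_1\in L^\infty$ and gives $\widehat q=0$ on $\Xi$. By analyticity, $q=0$. This proves (b). ∎
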